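# SULLIVAN'S GROWTH CRITERION FOR CONSERVATIVE BOUNDARY ACTIONS BEYOND NEGATIVE CURVATURE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sullivan showed that a Kleinian group acts conservatively on the sphere at infinity exactly when its quotient has negligible volume growth. We prove this criterion for all Cayley graphs of purely exponential growth, for Teichmüller space, for symmetric spaces of any rank, and for the coverings of every closed nonpositively curved manifold that is not flat. For symmetric spaces we also compute the limiting volume ratio. The method applies to general measure preserving actions, and it decides when the maxima of a stationary stable random field over balls grow at the i.i.d. rate.

*AMS subject classifications.* Primary 37A40, 20F65; secondary 22E40, 30F60, 60G52.

*Keywords and phrases.* Hopf decomposition, horospherical limit set, conformal measure, Schreier graph, contracting element, stable random field.

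## 1. Introduction

This paper is about the growth of quotients and its relation to recurrence at infinity. Let a countable group $\Gamma$ act properly by isometries on a proper geodesic metric space $(X,d)$ with base point $o$. Write $|x|=d(o,x)$ and $|g|=|go|$, and put
$$B_R=\{g\in\Gamma:|g|\le R\},\qquad N(R)=\#B_R .$$
We assume that $\omega=\lim R^{-1}\log N(R)$ exists and lies in $(0,\infty)$. The action has *purely exponential growth* if $N(R)\asymp e^{\omega R}$, that is, if the ratio of the two sides stays between two positive constants. For a subgroup $H$, let $w_H(R)$ be the number of cosets $Hg$ with $g\in B_R$. The quotient growth of $H$ is *negligible* if $w_H(R)=o(N(R))$, and *maximal* if $w_H(R)\asymp N(R)$.

Sullivan (1981, Section IV) proved that a discrete group of isometries of real hyperbolic space is conservative on the boundary sphere if and only if the volume growth of its quotient is negligible. Grigorchuk, Kaimanovich and Nagnibeda (2012) obtained the analogue for subgroups of free groups. Choi, Gekhtman, Yang and Zheng (2024) connected the Hopf decomposition with quotient growth in the presence of contracting elements, and proved a growth dichotomy for subgroups of hyperbolic groups. Confined subgroups were treated further by Ding and Yang (2024). Miyachi (2026) carried Sullivan's other characterizations of conservativity, by horospherical limit sets and by Dirichlet polyhedra, over to Teichmüller space. To our knowledge the growth criterion itself has remained open for Teichmüller space, in higher rank, and for general groups without contracting elements.

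A parallel problem arises for stationary stable random fields. On $\mathbb Z^d$ their maxima grow at the i.i.d. rate precisely when the underlying nonsingular action is not conservative; see Samorodnitsky (2004) and Roy and Samorodnitsky (2008). Sarkar and Roy (2018) found that this fails on free groups. Athreya, Mj and Roy (2022) then asked for conditions on a conservative action that ensure the i.i.d. rate, and gave sufficient conditions for certain boundary actions.

Both problems concern the measure of the union of the translates of a set by the elements of $B_R$. We set up this common framework in Section 2 and bound that measure from both sides in Section 3. The main difficulty is to pass from a wandering set at infinity to maximal growth, since elements of length comparable to $R$ could fold the ball of radius $R$ without being detected in the limit. Our lower bound holds for each fixed $R$ and avoids this issue.

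In Section 4 we prove the criterion for every action of purely exponential growth that is cocompact or has a contracting element. In particular, quotient growth is then always either negligible or maximal. The cocompact case needs no curvature assumption of any kind.

Section 5 deals with higher rank, where growth is not purely exponential. For every discrete group of isometries in the identity component for a symmetric space of noncompact type, we show that the volume ratio converges to the measure of the Dirichlet set in the Furstenberg boundary. We then prove the criterion for closed nonpositively curved manifolds.

In Section 6 we give, in these settings, a necessary and sufficient condition answering the question of Athreya, Mj and Roy. Section 7 contains examples, among them the mapping class group.

## 2. Some Boundary Theory

For $x\in X$ put $b_x=d(\cdot,x)-|x|$. The closure of these functions under locally uniform convergence is the horofunction compactification $\bar X$, and $\partial X=\bar X\setminus X$. The function $b_y$ attached to $y\in\bar X$ is $1$-Lipschitz and vanishes at $o$. The group acts on $\bar X$ by homeomorphisms, with
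$$b_{gy}(p)=b_y(g^{-1}p)-b_y(g^{-1}o). \tag{2.1}$$
We abbreviate $b_y(go)$ to $b_y(g)$.

A probability measure $\mu$ on $\partial X$ is *conformal* if
$$\frac{dg_*\mu}{d\mu}(\xi)=e^{-\omega b_\xi(g)},\qquad g\in\Gamma. \tag{2.2}$$
Under purely exponential growth, $\mathcal P(s)=\sum_g e^{-s|g|}$ tends to infinity as $s\downarrow\omega$. Every weak limit of
$$\mu_s=\mathcal P(s)^{-1}\sum_g e^{-s|g|}\delta_{go}$$
is then conformal. Such a limit is called a *Patterson measure*.

The *big horospherical limit set* of $T\subseteq\Gamma$ is
$$\Lambda(T)=\bigl\{\xi\in\partial X:\ \#\{g\in T: b_\xi(g)<L\}=\infty\text{ for some }L\bigr\}.$$
By (2.1), $\Lambda(gT)=g\Lambda(T)$.

We call a nonsingular action *conservative* if almost every point of each measurable set $E$ is sent into $E$ by infinitely many group elements. For essentially free actions this means that there is no wandering set of positive measure. The following is part of Theorem 29 of Kaimanovich (2010).

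**Proposition 2.1.** *A nonsingular action of a countable group $H$ on a standard probability space $(Y,\lambda)$ is conservative if and only if, for almost every $y$, there is $t>0$ such that $(dh_*\lambda/d\lambda)(y)\ge t$ for infinitely many $h$. In particular, if $\mu$ is conformal, then $H\le\Gamma$ is conservative on $(\partial X,\mu)$ if and only if $\mu(\Lambda(H))=1$.*

Now let $\Gamma$ act on a standard $\sigma$-finite space $(Z,m)$, preserving $m$, and let $0<m(A)<\infty$. Define
$$w(R)=m\Bigl(\bigcup_{g\in B_R}gA\Bigr),\qquad T(z)=\{g\in\Gamma:z\in gA\}.$$
Then $T(gz)=gT(z)$ and $m(A)\le w(R)\le m(A)N(R)$. We say that $A$ is *$\mu$-horospherical* if
$$\mu\bigl(\Lambda(T(z))\bigr)=1\quad\text{for $m$-a.e. } z\in A. \tag{2.3}$$

Subgroups are a special case. Take $Z=\Gamma/H$ with counting measure and $A=\{H\}$. Then $w=w_H$, and (2.3) says that $H$ is conservative.

In general, (2.3) is the conservativity of a product action. The formula $g(\xi,t)=(g\xi,\,t+b_\xi(g^{-1}))$ defines an action on $\partial X\times\mathbb R$ that preserves $\mu\otimes e^{\omega t}dt$. Products with this space of horospheres were used by Bowen and Nevo (2013) to prove ergodic theorems.

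**Proposition 2.2.** *Suppose that $Z=\Gamma A$. Then $A$ is $\mu$-horospherical if and only if the diagonal action on $Z\times\partial X\times\mathbb R$ is conservative.*

*Proof.* The sets $W_L=A\times\partial X\times(-\infty,L)$ have finite measure, and their translates cover the space. The point $g^{-1}(z,\xi,t)$ lies in $W_L$ exactly when $g\in T(z)$ and $b_\xi(g)<L-t$. So (2.3) says that almost every orbit visits some $W_L$ infinitely often. This holds if the action is conservative.

If it is not conservative, there are $k$ and a set $E$ of positive measure that every orbit visits at most $k$ times. By invariance, the integral over $E$ of the number of visits to $W_L$ is at most $k$ times the measure of $W_L$. Hence almost every point of $E$ visits each $W_L$ only finitely often. ∎

## 3. Unions of Translates over Balls

Fix a conformal measure $\mu$. Put
$$Q_R(\xi)=\sum_{g\in B_R}e^{-\omega b_\xi(g)},\qquad \nu_R=\frac1{N(R)}\sum_{g\in B_R}\delta_{go}.$$
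For $T\subseteq\Gamma$, $L>0$ and $k\ge1$, let
$$F(T,L,k)=\bigl\{y\in\bar X:\ \#\{h\in T:b_y(h)<L\}<k\bigr\}.$$
This set is closed, and it decreases as $T$ or $L$ increases. Moreover,
$$\mu(\Lambda(T))=1\quad\Longrightarrow\quad\lim_{L\to\infty}\ \sup_k\ \mu(F(T,L,k))=0. \tag{3.1}$$

**Proposition 3.1.**

1. *If $A$ is not $\mu$-horospherical, there is a measurable function $\varphi\ge0$ on $A\times\partial X$, not almost everywhere zero, such that for all $R$*
$$w(R)\ge\int_A\int_{\partial X}\varphi(z,\xi)\,Q_R(\xi)\,\mu(d\xi)\,m(dz). \tag{3.2}$$
2. *For all $R$, $L$ and $k$,*
$$\frac{w(R)}{N(R)}\le\frac{m(A)}k\,\frac{N(R+L)}{N(R)}+\int_A\nu_R\bigl(F(T(z),L,k)\bigr)\,m(dz). \tag{3.3}$$

*Proof.* 1. Suppose that $T(z)\neq\emptyset$ and $\xi\notin\Lambda(T(z))$. Then $b_\xi$ attains its minimum over $T(z)$ on a finite nonempty set $J(z,\xi)$. For all other pairs put $J(z,\xi)=\emptyset$. This selection is the one behind the Dirichlet sets of Sullivan (1981) and Kaimanovich (2010). By (2.1), $J(gz,g\xi)=gJ(z,\xi)$.

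Let $\varphi(z,\xi)=1/\#J(z,\xi)$ if the identity belongs to $J(z,\xi)$, and $\varphi(z,\xi)=0$ otherwise. Since (2.3) fails, some fixed $g$ belongs to $J(z,\xi)$ on a set of positive $m\otimes\mu$-measure. By nonsingularity, $\varphi$ is not almost everywhere zero.

The numbers $\varphi(g^{-1}z,g^{-1}\xi)$, $g\in\Gamma$, add up to at most $1$, and the one indexed by $g$ vanishes unless $z\in gA$. Therefore
$$\mathbf 1\Bigl(z\in\bigcup_{g\in B_R}gA\Bigr)\ge\sum_{g\in B_R}\varphi(g^{-1}z,g^{-1}\xi).$$
Integrate with respect to $m\otimes\mu$. The invariance of $m$, formula (2.2) and the symmetry of $B_R$ give (3.2).

2. We separate points according to their number of visits, as in the proof of Proposition 4.1 of Roy and Samorodnitsky (2008). By Markov's inequality, the points $z$ with $\#(T(z)\cap B_{R+L})\ge k$ have measure at most $m(A)N(R+L)/k$.

Let $z\in gA$, with $g\in B_R$, be any other point. Put $z'=g^{-1}z\in A$ and $x=g^{-1}o$. If $h\in T(z')$ and $b_x(h)<L$, then $gh\in T(z)$ and $|gh|=d(x,ho)<R+L$. Hence $x\in F(T(z'),L,k)$. Summing over $g\in B_R$ gives (3.3). ∎

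The proposition reduces the problem to two conditions that do not involve $Z$.

**(L)** $\displaystyle\liminf_{R\to\infty}\frac1{N(R)}\int_EQ_R\,d\mu>0$ whenever $\mu(E)>0$.

**(U)** The ratio $N(R+1)/N(R)$ is bounded, and there is $C$ such that for all $T,L,k$
$$\limsup_{R\to\infty}\nu_R\bigl(F(T,L+C,k)\bigr)\le C\,\mu\bigl(F(T,L,k)\bigr).$$

**Corollary 3.2.** *If (L) holds and $A$ is not $\mu$-horospherical, then $w(R)\asymp N(R)$. If (U) holds and $A$ is $\mu$-horospherical, then $w(R)=o(N(R))$.*

*Proof.* For the first claim, apply Fatou's lemma in $z$ to (3.2). For the second, use (3.3) with $L+C$ in place of $L$. Let $R\to\infty$, then $k\to\infty$, and finally $L\to\infty$, using (3.1). The integrands are bounded by $1$ and $m(A)<\infty$, so each passage to the limit is justified. ∎

## 4. Actions of Purely Exponential Growth

An element $f\in\Gamma$ is *contracting* if $n\mapsto f^no$ is a quasi-isometric embedding of $\mathbb Z$, and the balls disjoint from its image have uniformly bounded nearest point projections to that image.

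Suppose that $\Gamma$ has such an element. Since $\omega>0$, the group is not virtually cyclic. We use two standard facts, for which see Arzhantseva, Cashen and Tao (2015) and Yang (2019, Section 2).

**(F1)** There are contracting elements $f_1,f_2,f_3$ such that, for every $r$, the $r$-neighbourhoods of any two of the orbits $\langle f_i\rangle o$ have bounded intersection.

**(F2)** There is a positive integer $D$ with the following property. Let $f$ be one of the $f_i^{\pm1}$, and let $f^{a(x)}o$ denote a point of $\langle f\rangle o$ nearest to $x$. If $c$ is an integer and $a(x)+D\le c\le a(y)-D$, then every geodesic from $x$ to $y$ passes within $D$ of $f^co$.

**Theorem 4.1.** *Assume that the action of $\Gamma$ on $X$ has purely exponential growth, and that one of the following holds:*

*(a) the action is cocompact and $\mu$ is a Patterson measure;*

*(b) the action has a contracting element and $\mu$ is any conformal measure.*

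*Then, for every $(Z,m)$ and $A$ as in Section 2:*

1. *if $A$ is $\mu$-horospherical, then $w(R)=o(N(R))$;*
2. *if $A$ is not $\mu$-horospherical, then $w(R)\asymp N(R)$.*

*Proof.* (a) Let every point of $X$ lie within $c$ of the orbit $\Gamma o$.

Take $\xi\in\partial X$, a sequence $y_n\to\xi$ in $X$, and $R\ge c$. Consider the points at distance $R-c$ from $o$ on geodesics $[o,y_n]$. Any limit point $x$ of these satisfies $|x|=R-c$ and $b_\xi(x)=-(R-c)$. An orbit point within $c$ of $x$ shows that
$$Q_R(\xi)\ge e^{\omega(R-2c)}\qquad\text{for every }\xi\in\partial X. \tag{4.1}$$
Thus (L) holds, and part 2 follows.

For part 1, cutting a geodesic gives
$$B_{r+t}\subseteq B_{t+2c}B_r,\qquad r\ge c,\ t\ge0. \tag{4.2}$$
Hence $w(r+t)\le N(t+2c)\,w(r)$. By purely exponential growth there is $C$ such that
$$\frac{w(R)}{N(R)}\le C\,\frac{w(r)}{N(r)},\qquad R\ge r\ge c.$$
It is therefore enough to show that $\liminf w(R)/N(R)=0$.

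Average (3.3) with respect to the probability measure $\mathcal P(s)^{-1}se^{-sR}N(R)\,dR$ on $[0,\infty)$. The average of $\nu_R$ is $\mu_s$, and the averaging measures escape to infinity as $s\downarrow\omega$. Let $s\downarrow\omega$ along a sequence with $\mu_s\to\mu$. Since the sets $F(T,L,k)$ are closed, we obtain
$$\liminf_{R\to\infty}\frac{w(R)}{N(R)}\le\frac{m(A)}k\sup_R\frac{N(R+L)}{N(R)}+\int_A\mu\bigl(F(T(z),L,k)\bigr)\,m(dz).$$
Now let $k\to\infty$ and then $L\to\infty$, and use (3.1).

(b) We verify (L) and (U). For $y\in\bar X$ and $p\in X$, let $\langle y,p\rangle=\frac12(|p|-b_y(p))$. This is the Gromov product at $o$, and it is continuous in $y$.

The next lemma and the first step after it are versions of the extension lemma of Yang (2019) and the shadow lemma of Coulon (2024). We prove them in the form that we need.

**Lemma 4.2.** *There are $u_1,u_2,u_3\in\Gamma$ and constants $\kappa,C$ with the following properties.*

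*(i) For each $y\in\bar X$, at most one $i$ satisfies $\langle y,u_io\rangle>\kappa$, and at most one $i$ satisfies $\langle y,u_i^{-1}o\rangle>\kappa$.*

*(ii) Let $x,x',y\in X$ satisfy $\langle x,u_io\rangle\le\kappa$ and $\langle y,u_i^{-1}o\rangle\le\kappa+1$. Suppose that $x'=x$ or $d(x,x')\le|x|-C$. Then every geodesic from $x'$ to $u_iy$ passes within $C$ of $o$.*

*Proof.* Let $f$ be one of the $f_i^{\pm1}$, let $D\le c\le n-D$, and put $p=f^co$.

If $a(x)\ge c+D$, then geodesics $[o,x]$ and $[o,f^no]$ both pass within $D$ of $p$. If $a(x)\le c-D$, then $[x,f^no]$ does. The triangle inequality gives
$$a(x)\ge c+D\ \Longrightarrow\ \langle x,f^no\rangle\ge|f^c|-2D, \tag{4.3}$$
$$a(x)\le c-D\ \Longrightarrow\ \langle x,f^no\rangle\le|f^c|+D. \tag{4.4}$$
We will take $u_i=f_i^n$ with $n$ large.

(i) Let $c_1$ be a large integer, let $\kappa=D+\max_i|f_i^{c_1}|$, and let $n\ge c_1+D$. Suppose that $x\in X$ and $\langle x,f^no\rangle>\kappa$. By (4.4), $a(x)>c_1-D$. So a geodesic $\gamma=[o,x]$ passes within $D$ of $f^co$ for all $D\le c\le c_1-2D$.

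It follows that the initial segment of $\gamma$, up to a point near $f^{c_1-2D}o$, lies in a neighbourhood of $\langle f\rangle o$ whose radius does not depend on $c_1$. Suppose that this happens for two different orbits $\langle f_i\rangle o$. Then the shorter of the two initial segments stays close to both orbits. This contradicts (F1) once $c_1$ is large. So (i) holds on $X$, and by continuity it holds on $\bar X$.

(ii) Choose $c_2\ge D$ with $|f_i^{c_2}|-2D>\kappa+1$ for all $i$, and require also that $n\ge2c_2+6D$. Let $f=f_i$. Applying (4.3) to $f$ and to $f^{-1}$ gives
$$a(x)<c_2+D,\qquad a(u_iy)>n-c_2-D.$$
If $a(x')\ge c_2+3D$, then $[x,x']$ passes within $D$ of $f^{c_2+2D}o$. This forces $d(x,x')\ge|x|-|f^{c_2+2D}|-D$, which is excluded when $C$ is large.

Hence $a(x')<c_2+3D$. By (F2), every geodesic from $x'$ to $u_iy$ passes within $D$ of $f^{c_2+4D}o$. Enlarging $C$ proves (ii). ∎

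Let $V_i=\{\xi\in\partial X:\langle\xi,u_i^{-1}o\rangle\le\kappa\}$. Call $i$ *admissible* for $g\in\Gamma$ if $\langle g^{-1}o,u_io\rangle\le\kappa$. Define the shadow
$$S(g)=\bigcup_{i\text{ admissible for }g}gu_iV_i .$$
By purely exponential growth we can fix $\ell>0$ such that $\#(B_R\setminus B_{R-\ell})\asymp e^{\omega R}$ for large $R$.

***Step 1.*** *For $\xi\in S(g)$,*
$$b_\xi(g)\le-|g|+2C,\qquad b_\xi(p)\ge b_{go}(p)-2C\quad\text{if }|p|\le|g|-C. \tag{4.5}$$
*Moreover, there is $C_1$ such that for every conformal measure $\lambda$, every $R$ and every $I\subseteq B_R\setminus B_{R-\ell}$,*
$$\#I\le C_1e^{\omega R}\,\lambda\Bigl(\bigcup_{g\in I}S(g)\Bigr). \tag{4.6}$$

*Proof of Step 1.* Let $\xi\in S(g)$. Apply Lemma 4.2(ii) with $x=g^{-1}o$ and $x'=g^{-1}p$, where $p=o$ or $|p|\le|g|-C$. We find that, for all $y\in X$ in some neighbourhood of $\xi$, every geodesic $[p,y]$ passes within $C$ of $go$. Thus
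$$d(p,y)\ge d(p,go)+d(go,y)-2C .$$
Use this with $p=o$ for the first inequality in (4.5). For the second, combine it with $|y|\le|g|+d(go,y)$. In both cases let $y\to\xi$.

Suppose that $\xi$ lies in several shadows $S(g)$ with $g\in B_R\setminus B_{R-\ell}$. For $y$ close to $\xi$, a single geodesic $[o,y]$ passes within $C$ of all the corresponding points $go$. These points are then within $\ell+4C$ of each other, so there are at most $N(\ell+4C)$ such $g$.

Finally, at least two indices are admissible for $g$, and each $\xi$ lies in at least two of the sets $V_i$. So the admissible $V_i$ cover $\partial X$, and one of them has $\lambda(V_i)\ge1/3$. By (2.2), $\lambda(S(g))\ge\frac13e^{-\omega(|g|+|u_i|)}$. Together with the bound on overlaps, this gives (4.6).

***Step 2.*** *Condition (L) holds.*

*Proof of Step 2.* Let $\mu(E)>0$, and let $\lambda$ be the normalized restriction of $\mu$ to $\Gamma E$. This measure is conformal. Let $U_R$ be the union of the shadows $S(g)$ over $g\in B_R\setminus B_{R-\ell}$. By (4.6) there is $\delta>0$ with $\lambda(U_R)\ge\delta$ for all large $R$. By (4.5), $Q_R\ge e^{\omega(R-\ell-2C)}$ on $U_R$.

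Choose $r$ with $\lambda(B_rE)\ge1-\delta/2$. For each large $R$, some $h\in B_r$ satisfies $\lambda(U_R\cap hE)\ge\delta/(2N(r))$. Since $h^{-1}B_R\subseteq B_{R+r}$,
$$\int_EQ_{R+r}\,d\mu\ \ge\ \sum_{g\in B_R}g_*\mu(hE)\ =\ \int_{hE}Q_R\,d\mu\ \ge\ \frac{\delta\,\mu(\Gamma E)}{2N(r)}\,e^{\omega(R-\ell-2C)} .$$
This proves (L).

***Step 3.*** *Condition (U) holds.*

*Proof of Step 3.* Let $T_0\subseteq T$ be finite. Suppose that $go\in F(T_0,L+2C,k)$ and $|g|\ge C+\max_{h\in T_0}|h|$. Then (4.5) shows that $S(g)\subseteq F(T_0,L,k)$.

Apply (4.6) to the set of such $g$ in each of the annuli with outer radii $R,R-\ell,R-2\ell,\dots$, and sum the geometric series. Since $F(T,L+2C,k)\subseteq F(T_0,L+2C,k)$, we get
$$\limsup_{R\to\infty}\nu_R\bigl(F(T,L+2C,k)\bigr)\le C_2\,\mu\bigl(F(T_0,L,k)\bigr),$$
where $C_2$ does not depend on $T_0$, $L$ or $k$. Letting $T_0\uparrow T$ gives (U).

Corollary 3.2 now completes the proof of the theorem. ∎

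**Corollary 4.3.** *Under the assumptions of Theorem 4.1, a subgroup $H\le\Gamma$ has negligible quotient growth if it is conservative on $(\partial X,\mu)$, and maximal quotient growth otherwise.*

**Remark 4.4.** In case (a), the bound (4.1) gives (L) for every conformal measure. So a subgroup that is conservative for one Patterson measure is conservative for all conformal measures. We do not know whether the growth assumption can be removed for an arbitrary Cayley graph.

## 5. Spaces of Higher Rank

For a Hadamard manifold, $\bar X$ is the usual visual compactification. We write $\mathbb B(R)$ for the ball of radius $R$ about $o$, and $V(R)$ for its volume.

Let first $X=G/K$ be a symmetric space of noncompact type, where $G$ is the identity component of the isometry group and $K$ is the stabilizer of $o$. View the half sum $\rho$ of the positive roots, counted with multiplicities, as a vector in the positive Weyl chamber. Put $\omega=2|\rho|$. The $K$-orbit of the endpoint of the ray $\exp(t\rho)o$ is the Furstenberg boundary $G/P$. Let $\mu$ be its $K$-invariant probability measure.

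We use two classical facts; see Helgason (1984) and Albuquerque (1999).

**(S1)** The measures $\mu_x(d\xi)=e^{-\omega b_\xi(x)}\mu(d\xi)$ are probability measures, and $g_*\mu_x=\mu_{gx}$ for every isometry $g$.

**(S2)** One has $V(R)=e^{\omega R+o(R)}$, and the normalized volume on $\mathbb B(R)$ converges weakly to $\mu$ in $\bar X$.

The first is the formula for the Poisson kernel. The second holds because the volume density in polar coordinates, $\prod_\beta\sinh^{m_\beta}\beta(Y)$, concentrates in the direction of $\rho$.

The measure $\int_{\mathbb B(R)}\mu_x\,dx$ is $K$-invariant and has mass $V(R)$. Hence
$$\int_{\mathbb B(R)}e^{-\omega b_\xi(x)}\,dx=V(R),\qquad\xi\in G/P. \tag{5.1}$$

**Theorem 5.1.** *Let $H<G$ be a discrete subgroup, and choose $o$ with trivial stabilizer in $H$. Let $V_H(R)$ be the volume of the ball of radius $R$ about the image of $o$ in $H\backslash X$, and let*
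$$\Delta=\{\xi\in G/P:\ b_\xi(ho)\ge0\text{ for all }h\in H\}.$$
*Then $V_H(R)\ge\mu(\Delta)V(R)$ for every $R$, and*
$$\lim_{R\to\infty}\frac{V_H(R)}{V(R)}=\mu(\Delta).$$
*The limit is zero if and only if $H$ acts conservatively on $G/P$.*

*Proof.* Let $h\in H$ be nontrivial. The function $\xi\mapsto b_\xi(ho)$ is real analytic on the connected manifold $G/P$. It is negative at the point corresponding to a closed Weyl chamber at $o$ that contains $ho$, because $\rho$ has positive inner product with every nonzero vector of the closed positive chamber. Its zero set is therefore null.

By (2.1), $\Delta\cap h\Delta$ lies in this zero set. So the translates of $\Delta$ are pairwise disjoint up to null sets. By (S1), the function $\psi(x)=\mu_x(\Delta)$ satisfies $\sum_{h\in H}\psi(hx)\le1$.

Let $\mathcal D=\{y\in\bar X:b_y(ho)\ge0\text{ for all }h\in H\}$. This set is closed, $\mathcal D\cap G/P=\Delta$, and $\mathcal D\cap X$ is the Dirichlet fundamental domain. By (5.1),
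$$V_H(R)\ge\int_{\mathcal D\cap X}\sum_{h\in H}(\psi\mathbf 1_{\mathbb B(R)})(hx)\,dx=\int_{\mathbb B(R)}\psi(x)\,dx=\mu(\Delta)V(R).$$
On the other hand, $V_H(R)=\operatorname{vol}(\mathcal D\cap\mathbb B(R))$. Since $\mathcal D$ is closed, (S2) gives $\limsup V_H(R)/V(R)\le\mu(\Delta)$.

If $\mu(\Delta)>0$, then $\Delta$ is a wandering set, and $H$ is not conservative. Conversely, if $H$ is not conservative, Proposition 2.1 shows that the complement of $\Lambda(H)$ has positive measure. For $\xi$ in this complement, $b_\xi$ attains its minimum on $Ho$, so $\xi\in H\Delta$. Thus $\mu(\Delta)>0$. ∎

Next, let $M$ be a closed nonpositively curved Riemannian manifold that is not flat. Let $X$ be its universal cover and $\Gamma=\pi_1(M)$. Write the de Rham decomposition as
$$X=X_0\times X_1\times\dots\times X_q,$$
with $X_0$ Euclidean and the other factors irreducible.

By rank rigidity and Eberlein's theorem on isometry groups, each $X_i$ with $i\ge1$ is of one of two kinds (Ballmann 1995; Eberlein 1996). Either it is a symmetric space of noncompact type, or its isometry group is discrete, cocompact and contains a rank one axial isometry. In the second case that isometry is contracting (Bestvina and Fujiwara 2009), and the action has purely exponential growth (Yang 2019).

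Let $\omega_i>0$ be the volume growth rate of $X_i$. Let $\mu_i$ be the measure on $G/P$ above in the first case, and a Patterson measure of the isometry group in the second. We make the same choices, including the base point, on isometric factors. Put
$$\omega=\Bigl(\sum_{i=1}^q\omega_i^2\Bigr)^{1/2},\qquad\theta_i=\omega_i/\omega .$$
A tuple $(\xi_1,\dots,\xi_q)$ of boundary points defines a point $\xi\in\partial X$ by
$$b_\xi(x)=\sum_{i=1}^q\theta_i\,b_{\xi_i}(x_i). \tag{5.2}$$
Let $\mu$ be the image of $\mu_1\otimes\dots\otimes\mu_q$ under this map. Since $\omega\theta_i=\omega_i$, it satisfies (2.2) for every isometry of $X$.

**Theorem 5.2.** *Conclusions 1 and 2 of Theorem 4.1 hold for $\Gamma=\pi_1(M)$ and this measure $\mu$. In particular, a covering $H\backslash X$ of $M$ satisfies $V_H(R)=o(V(R))$ if $H$ is conservative on $(\partial X,\mu)$, and $V_H(R)\asymp V(R)$ otherwise.*

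*Proof.* Let $\mathbb B_i(t)$ and $V_i(t)$ denote balls and their volumes in $X_i$.

***Step 1.*** *There is $C$ such that for each $i\ge1$, all $t>0$, all $\xi_i$ in the support of $\mu_i$, and all closed $Y\subseteq\bar X_i$,*
$$\int_{\mathbb B_i(t)}e^{-\omega_ib_{\xi_i}(x)}dx\ge C^{-1}V_i(t),\qquad\limsup_{t\to\infty}\frac{\operatorname{vol}(Y\cap\mathbb B_i(t))}{V_i(t)}\le C\mu_i(Y). \tag{5.3}$$

*Proof of Step 1.* For a symmetric factor, use (5.1) and (S2).

For any other factor, $V_i(t)\asymp e^{\omega_it}$ when $t\ge1$. The first inequality is clear for $t\le1$. For $t\ge1$, integrate over the unit ball about the point at distance $t-1$ along the ray to $\xi_i$.

For the second inequality, let $Y'$ be a closed neighbourhood of $Y$, and let the orbit be $c$-dense. The ray from $o$ to any point of $S(g)$ passes within a fixed distance of $go$. Hence $S(g)\subseteq Y'$ whenever $go$ is within $c$ of $Y\cap X_i$ and $|g|$ is large. Summing (4.6) over annuli bounds the number of such $g$ of length at most $t+c$ by a constant times $e^{\omega_it}\mu_i(Y')$, up to a bounded error. The balls of radius $c$ about these orbit points cover $Y\cap\mathbb B_i(t)$. Now shrink $Y'$ to $Y$.

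***Step 2.*** *Condition (L) holds.*

*Proof of Step 2.* If all coordinates but one are fixed, the section of $\mathbb B(R)$ is a ball about the base point in the remaining factor. Applying the first inequality of (5.3) to one factor at a time gives
$$\int_{\mathbb B(R)}e^{-\omega b_\xi(x)}dx\ge C^{-q}V(R)\qquad\text{for $\mu$-a.e. }\xi .$$
By cocompactness and (4.2), $N(R+1)\asymp N(R)\asymp V(R)$ for $R\ge1$. The integral is at most a constant times $Q_{R+c}(\xi)$, where the orbit $\Gamma o$ is $c$-dense. So $Q_R/N(R)$ is bounded below, uniformly in $\xi$, for large $R$.

***Step 3.*** *Condition (U) holds.*

*Proof of Step 3.* Let $x$ be uniformly distributed in $\mathbb B(R)$. We have $V(R)\ge e^{\omega R+o(R)}$, as is seen from the product of the balls $\mathbb B_i(\theta_iR)$ and a unit ball in $X_0$, after decreasing the radii slightly.

The function $\sum\omega_it_i$ has the unique maximizer $(0,\theta_1,\dots,\theta_q)$ on the unit ball of $\mathbb R^{q+1}$. Covering by polynomially many products of balls, we find that $V(R)=e^{\omega R+o(R)}$ and that
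$$R^{-1}(|x_0|,|x_1|,\dots,|x_q|)\longrightarrow(0,\theta_1,\dots,\theta_q)\quad\text{in probability}. \tag{5.4}$$

Given the other coordinates, $x_i$ is uniform in a ball of radius at least $|x_i|$. This radius tends to infinity in probability. Applying the second inequality of (5.3) to one coordinate at a time gives, for closed sets $Y_i$,
$$\limsup_{R\to\infty}\mathbb P(x_1\in Y_1,\dots,x_q\in Y_q)\le C^q\prod_i\mu_i(Y_i).$$
So every weak limit of the law of $(x_1,\dots,x_q)$ is at most $C^q\mu_1\otimes\dots\otimes\mu_q$.

For a fixed $p\in X$,
$$b_x(p)=\frac{\sum_{i=0}^q b_{x_i}(p_i)\bigl(2|x_i|+b_{x_i}(p_i)\bigr)}{d(p,x)+|x|}.$$
If the convergence in (5.4) holds along a sequence and $x_i\to\xi_i$ for $i\ge1$, this expression tends to (5.2). Hence every weak limit of the law of $x$ is at most $C^q\mu$.

Moving points a bounded distance does not change visual limits. Comparing orbit points with the unit balls around them, we conclude that every weak limit of $\nu_R$ is at most a fixed multiple of $\mu$. As $F(T,L,k)$ is closed, (U) follows.

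The first assertion now follows from Corollary 3.2. For the second, take $Z=\Gamma/H$. By cocompactness, $V_H(R)$ lies between constant multiples of $w_H(R-c')$ and $w_H(R+c')$ for some constant $c'$. ∎

## 6. Connections with Stable Random Fields

Let $(Y_g)_{g\in\Gamma}$ be a nonzero symmetric $\alpha$-stable random field, $0<\alpha<2$, whose law is invariant under left translations. Put
$$M_R=\max_{g\in B_R}|Y_g|.$$
The Lévy measure $m$ of the field is a $\sigma$-finite symmetric measure on $Z=\mathbb R^\Gamma$; see Rosiński (2018). It is invariant under the shifts $(gz)_h=z_{g^{-1}h}$, and it is homogeneous of degree $-\alpha$. Take $A=\{z:|z_e|>1\}$, where $e$ is the identity. Then
$$T(z)=\{g:|z_g|>1\},\qquad m\Bigl(\max_{g\in B_R}|z_g|>x\Bigr)=x^{-\alpha}w(R).$$

**Theorem 6.1.** *Let $\Gamma$ and $\mu$ be as in Theorem 4.1 or Theorem 5.2.*

1. *If $A$ is $\mu$-horospherical, then $N(R)^{-1/\alpha}M_R\to0$ in probability.*
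2. *Otherwise, every sequence of radii tending to infinity has a subsequence along which $N(R)^{-1/\alpha}M_R$ converges in law to a nondegenerate Fréchet distribution.*

*Proof.* By Theorems 4.1 and 5.2, it suffices to show that for each $x>0$
$$\mathbb P\bigl(M_R\le xN(R)^{1/\alpha}\bigr)=\exp\bigl(-x^{-\alpha}w(R)/N(R)\bigr)+o(1). \tag{6.1}$$
This is the single large jump approximation of Samorodnitsky (2004) and Sarkar and Roy (2018). We include a proof for our index sets.

Write $n=N(R)$ and $a=n^{1/\alpha}$. Represent $Y_g$ as the symmetrically truncated sum $\sum_jz^{(j)}_g$ over a Poisson process with intensity $m$. Fix $\varepsilon,\delta\in(0,1)$. Let $Y_g'$ be the sum of the terms of modulus greater than $\varepsilon a$, and let $Y_g''=Y_g-Y'_g$.

The variable $Y_g''/a$ is symmetric. Its second and fourth cumulants are $O(\varepsilon^{2-\alpha}/n)$ and $O(\varepsilon^{4-\alpha}/n)$. Markov's inequality and a union bound give
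$$\mathbb P\Bigl(\max_{g\in B_R}|Y''_g|>\delta a\Bigr)=O\bigl(\delta^{-4}(\varepsilon^{4-\alpha}+n^{-1})\bigr).$$
The probability that some $Y'_g$ with $g\in B_R$ has two or more terms is $O(\varepsilon^{-2\alpha}/n)$.

Outside these two events, $M_R$ differs from $M_R^*=\max_j\max_{g\in B_R}|z_g^{(j)}|$ by at most $(\varepsilon+\delta)a$. Hence $(M_R-M_R^*)/a\to0$ in probability. Finally,
$$\mathbb P(M_R^*\le xa)=\exp(-x^{-\alpha}w(R)/n),$$
and $w(R)/n\le m(A)$. This proves (6.1). ∎

**Remark 6.2.** By Proposition 2.2, the maxima grow at the i.i.d. rate exactly when the product of the Lévy measure system with the space of horospheres is not conservative. Among the settings of Athreya, Mj and Roy (2022), the theorem covers mapping class groups, uniform lattices, and CAT$(-1)$ actions of purely exponential growth. It does not cover nonuniform lattices of higher rank.

## 7. Examples

We begin with a space that is not hyperbolic, under an action that is not cocompact.

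**Example 7.1.** Let $\Gamma$ be the mapping class group of a closed surface of genus $p\ge2$, acting on Teichmüller space with the Teichmüller metric. The action has purely exponential growth with $\omega=6p-6$ (Athreya, Bufetov, Eskin and Mirzakhani 2012). Pseudo-Anosov elements are contracting (Minsky 1996).

Almost every projective measured lamination $\lambda$ is uniquely ergodic. For such $\lambda$, the function
$$x\mapsto\tfrac12\log\bigl(\operatorname{Ext}_x(\lambda)/\operatorname{Ext}_o(\lambda)\bigr)$$
is a horofunction (Walsh 2019). The normalized Thurston measure has Radon–Nikodym derivatives $(\operatorname{Ext}_o/\operatorname{Ext}_{go})^{3p-3}$, so its image in $\partial X$ is conformal.

By Corollary 4.3, a subgroup $H$ is conservative for the Thurston measure if and only if
$$w_H(R)=o\bigl(e^{(6p-6)R}\bigr),$$
and otherwise $w_H(R)\asymp e^{(6p-6)R}$. This adds Sullivan's growth condition to the list of equivalent conditions in Miyachi (2026).

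The groups in the next example have no contracting elements.

**Example 7.2.** The lamplighter group $(\mathbb Z/2\mathbb Z)\wr\mathbb Z$, with its standard generators, has $N(R)\asymp((1+\sqrt5)/2)^R$; see Lyons, Pemantle and Peres (1996). Corollary 4.3 therefore applies to all of its Schreier graphs, although the group is amenable.

The corollary also applies to $F_2\times\mathbb Z$ with the union of the standard generating sets, where $N(R)\asymp3^R$. The centre has maximal quotient growth. So this infinite normal subgroup is not conservative.

In higher rank, even a solvable group can have negligible quotient growth.

**Example 7.3.** Let $X=\mathbb H^2\times\mathbb H^2$, and identify $G/P$ with $\mathbb R^2$ up to a null set. The ring $H_0=\mathbb Z[\sqrt2]$ acts by the translations $(a,a')$, where $a'$ is the Galois conjugate of $a$. These translations form a lattice in $\mathbb R^2$, so $H_0$ is dissipative. By Theorem 5.1, $V_{H_0}(R)/V(R)$ has a positive limit.

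Now adjoin multiplication by $(u,u')$, where $u=3+2\sqrt2$. The resulting group $H$ is discrete. It is conservative, by Poincaré recurrence on the torus $\mathbb R^2/H_0$. Hence $V_H(R)=o(V(R))$.

Our last example explains the phenomenon found by Sarkar and Roy (2018).

**Example 7.4.** Let $\Gamma$ be a nonabelian free group acting on its Cayley tree, and let $\mu$ be the uniform measure on the boundary. Consider
$$Y_g=\int_{\partial X}e^{-\omega b_\eta(g)/\alpha}\,\mathsf M(d\eta),$$
where $\mathsf M$ is a symmetric $\alpha$-stable random measure with control measure $\mu$.

For $m$-almost every $z$, the set $T(z)$ is a horoball centred at some point $\eta$. Two horoballs with distinct centres have finite intersection, so $\Lambda(T(z))=\{\eta\}$, which is a null set. By Theorem 6.1 the maxima grow at the i.i.d. rate, even though the action of $\Gamma$ on $(\partial X,\mu)$ is conservative.

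## References

Albuquerque, P. (1999). Patterson–Sullivan theory in higher rank symmetric spaces. *Geom. Funct. Anal.* **9**, 1–28.

Arzhantseva, G. N., Cashen, C. H. and Tao, J. (2015). Growth tight actions. *Pacific J. Math.* **278**, 1–49.

Athreya, J., Bufetov, A., Eskin, A. and Mirzakhani, M. (2012). Lattice point asymptotics and volume growth on Teichmüller space. *Duke Math. J.* **161**, 1055–1111.

Athreya, J., Mj, M. and Roy, P. (2022). Stable random fields, Patterson–Sullivan measures and extremal cocycle growth. *Probab. Theory Related Fields* **183**. arXiv:1809.08295.

Ballmann, W. (1995). *Lectures on Spaces of Nonpositive Curvature.* Birkhäuser.

Bestvina, M. and Fujiwara, K. (2009). A characterization of higher rank symmetric spaces via bounded cohomology. *Geom. Funct. Anal.* **19**, 11–40.

Bowen, L. and Nevo, A. (2013). Pointwise ergodic theorems beyond amenable groups. *Ergodic Theory Dynam. Systems* **33**, 777–820.

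Choi, I., Gekhtman, I., Yang, W. and Zheng, T. (2024). Confined subgroups in groups with contracting elements. arXiv:2405.09070.

Coulon, R. (2024). Patterson–Sullivan theory for groups with a strongly contracting element. *Ergodic Theory Dynam. Systems* **44**. arXiv:2206.07361.

Ding, L. and Yang, W. (2024). Growth gaps for quotients by confined subgroups. arXiv:2409.10268.

Eberlein, P. (1996). *Geometry of Nonpositively Curved Manifolds.* University of Chicago Press.

Grigorchuk, R., Kaimanovich, V. A. and Nagnibeda, T. (2012). Ergodic properties of boundary actions and the Nielsen–Schreier theory. *Adv. Math.* **230**, 1340–1380.

Helgason, S. (1984). *Groups and Geometric Analysis.* Academic Press.

Kaimanovich, V. A. (2010). Hopf decomposition and horospheric limit sets. *Ann. Acad. Sci. Fenn. Math.* **35**, 335–350.

Lyons, R., Pemantle, R. and Peres, Y. (1996). Random walks on the lamplighter group. *Ann. Probab.* **24**, 1993–2006.

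Minsky, Y. N. (1996). Quasi-projections in Teichmüller space. *J. Reine Angew. Math.* **473**, 121–136.

Miyachi, H. (2026). Hopf decomposition of the actions of subgroups of the mapping class group. arXiv:2609.10175.

Rosiński, J. (2018). Representations and isomorphism identities for infinitely divisible processes. *Ann. Probab.* **46**, 3229–3274.

Roy, P. and Samorodnitsky, G. (2008). Stationary symmetric α-stable discrete parameter random fields. *J. Theoret. Probab.* **21**, 212–233.

Samorodnitsky, G. (2004). Extreme value theory, ergodic theory and the boundary between short memory and long memory for stationary stable processes. *Ann. Probab.* **32**, 1438–1468.

Sarkar, S. and Roy, P. (2018). Stable random fields indexed by finitely generated free groups. *Ann. Probab.* **46**, 2680–2714.

Sullivan, D. (1981). On the ergodic theory at infinity of an arbitrary discrete group of hyperbolic motions. In *Riemann Surfaces and Related Topics*, Ann. of Math. Stud. **97**, 465–496.

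Walsh, C. (2019). The asymptotic geometry of the Teichmüller metric. *Geom. Dedicata* **200**, 115–152.

Yang, W. (2019). Statistically convex-cocompact actions of groups with contracting elements. *Int. Math. Res. Not.* **2019**, 7259–7323.
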